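\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{df}{Definition}
\newcommand{\Rt}{\tilde{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\begin{center}
{\large\bf Canonical Coordinates for Poisson Algebras\\ of Differential Forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Chu and Ho that a Poisson
differential algebra on a symplectic manifold is locally determined by a
quadratic Poisson tensor. The canonical coordinates are the components of a
one-form $\xi$ which generates the exterior derivative on functions. The
Poisson tensor is quadratic because $d\xi-\half(\xi,\xi)$ is quadratic in
$\xi$. Uniqueness, the converse and the complex case are also treated. An
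example shows that the Yang-Baxter condition on the coefficients holds only
in symmetrized form.
\end{abstract}

\section{Introduction}

A Poisson bracket on differential forms is the classical remnant of a
differential calculus on a quantum space. The basic fact about such brackets
is the analogue of Darboux's theorem found by Chu and Ho \cite{CH}: on a
symplectic patch there are coordinates in which the Poisson tensor has
degree at most two and determines all the other brackets. Our purpose is to
give a simple reason for this.

The known proofs show that the third derivatives of the Poisson tensor
vanish. In \cite{CH} the first derivatives are identified with the torsion
of one connection and, through a Bianchi identity, the second derivatives
with the curvature of another. The shortest earlier proof known to us is
that of Hawkins \cite[Sec.2]{H}, extended in \cite{BS}. He constructs a
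tensor of rank five, the metacurvature, proves its symmetry, and computes it
to be the third derivative. The proof below never differentiates the Poisson
tensor, and it uses no torsion, second connection or metacurvature. We solve
the equation $(\xi,u)=du$ for a one-form $\xi$, apply $d$ to it once, and
evaluate the result at a zero of $\xi$.

Several ingredients are borrowed. That the Jacobi identity means flatness is
shown in \cite{CH,H,BM}. The form $\xi$ appears in \cite{CH} as a
consequence of the theorem, and so does a formula for field strengths in
\cite[Eq.(89)]{HM} which contains our Eq.(\ref{Q}). For noncommutative
algebras in which a frame and a generating one-form $\theta$ are assumed to
exist, it is known that $d\theta+\theta^2$ commutes with the algebra and
that the components of $\theta$ obey a quadratic relation \cite{DM,MM,BuM}.
Our Eq.(\ref{central}) is the Poisson version of the first of these facts.
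What we add is to construct the whole affine family of forms $\xi$ first, by
one integration, and to use at each point the member which vanishes there.

In Sec.2 we recall the definition. The canonical form is stated and proved
in Sec.3. In Sec.4 we show that it is unique, interpret its coefficients and
determine which coefficients occur. Complex manifolds are treated in Sec.5.
In Sec.6 we show by an example that two of the conditions on the
coefficients printed in \cite{CH} have to be symmetrized.

\section{Definition of Poisson Differential Algebras}

Let $\Omega$ be the algebra of smooth forms on a manifold $M$ of dimension
$n$. We write $\rho,\sigma,\tau$ for forms, $|\rho|$ for the degree, and
$t,u,w$ for functions. Wedge signs are omitted and repeated indices are
summed.

\begin{df}
A bilinear bracket $(\cdot,\cdot)$ makes $\Omega$ a {\em Poisson
differential algebra} if
\begin{enumerate}
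\item $(\rho,\sigma)=-(-1)^{|\rho||\sigma|}(\sigma,\rho)$;
\item $(\rho,(\sigma,\tau))=((\rho,\sigma),\tau)
      +(-1)^{|\rho||\sigma|}(\sigma,(\rho,\tau))$ \ (Jacobi identity);
\item $(\rho,\sigma\tau)=(\rho,\sigma)\tau
      +(-1)^{|\rho||\sigma|}\sigma(\rho,\tau)$;
\item $d(\rho,\sigma)=(d\rho,\sigma)+(-1)^{|\rho|}(\rho,d\sigma)$
      \ (Leibniz rule);
\item $(\rho,\sigma)$ has degree $|\rho|+|\sigma|$.
\end{enumerate}
\end{df}

Being a derivation in each argument, the bracket restricts to open sets and
obeys the chain rule $(u,\sigma)=\del_\alpha u\,(x^\alpha,\sigma)$. The
Hamiltonian vector fields $H_u=(u,\cdot)$ satisfy $[H_u,H_w]=H_{(u,w)}$.
Throughout the paper $P^{\alpha\beta}=(x^\alpha,x^\beta)$ has an inverse
$P_{\alpha\beta}$, so that the $H_u$ span every tangent space. The
connection $\nabla$ of \cite{CH} is defined by
\begin{equation}
(u,\sigma)=\nabla_{H_u}\sigma,\qquad\mbox{that is,}\qquad
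(x^\alpha,dx^\beta)=-P^{\alpha\gamma}\Gamma^\beta_{\gamma\delta}\,dx^\delta .
\end{equation}
Thus a form is {\em parallel} when its bracket with every function vanishes.
If a connected patch carries a parallel coframe, a form is parallel exactly
when its components in that coframe are constant.

We use one textbook existence theorem \cite[Ch.II, Sec.9]{KN}: for a flat
connection on a vector bundle over a ball, any basis of one fibre extends to
a frame of covariantly constant sections.

\section{Canonical Form of Poisson Algebras}

The theorem of Chu and Ho is the following. {\em Every point of $M$ has a
neighbourhood with coordinates $\Phi^A$ such that
\begin{equation}\label{PAB}
P^{AB}=(\Phi^A,\Phi^B)
=\half\Rt^{AB}_{CD}\Phi^C\Phi^D+f^{AB}_C\Phi^C+g^{AB},
\end{equation}
where the coefficients are constants, antisymmetric in the upper and
symmetric in the lower indices. The one-forms $e_A=P_{AB}\,d\Phi^B$ are
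parallel, or equivalently
\begin{equation}\label{GP}
\Gamma^A_{BC}=P^{AD}\del_BP_{DC},
\end{equation}
and their brackets are}
\begin{equation}\label{ee}
(e_A,e_B)=-\half\Rt^{CD}_{AB}\,e_Ce_D .
\end{equation}
The equivalence holds because $d\Phi^A=P^{AD}e_D$, and (\ref{GP}) says that
$\nabla_B\,d\Phi^A=(\del_BP^{AD})e_D$. The proof has three steps.

\medskip
First we find a one-form $\xi$ such that
\begin{equation}\label{xi}
(\xi,u)=du\qquad\mbox{for all functions }u.
\end{equation}
For a section $s=\sigma\oplus t$ of $T^*M\oplus\R$ put\footnote{Adding a
trivial line is the usual device for treating an affine connection as a
linear one; compare \cite[Ch.III, Sec.3]{KN}.}
\[
D_us=\big[(u,\sigma)+t\,du\big]\oplus(u,t).
\]
Since $D_u=\del_\alpha u\,D_{x^\alpha}$ and $D_u(ws)=wD_us+(u,w)s$, this is
the covariant derivative along $H_u$ for a connection, whose derivative
along $\del_\alpha$ is $P_{\alpha\beta}D_{x^\beta}$. We have
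\[
D_uD_ws=\big[(u,(w,\sigma))+t\,(u,dw)+(u,t)\,dw+(w,t)\,du\big]
\oplus(u,(w,t)).
\]
The Jacobi identity and the Leibniz rule $(u,dw)-(w,du)=d(u,w)$ give
$[D_u,D_w]=D_{(u,w)}$, so the connection is flat. A covariantly constant
section on a ball $U$ has $t$ constant and $(\sigma,u)=t\,du$. Initial
values with $t=0$ therefore give a parallel coframe $e_1,\dots,e_n$ on $U$,
and an initial value with $t=1$ gives a solution $\xi$ of (\ref{xi}).

\medskip
Next we define the functions $\Phi^A$ by $\xi=-\Phi^Ae_A$. Then (\ref{xi})
reads
\begin{equation}\label{du}
du=(u,\Phi^A)\,e_A ,
\end{equation}
so the vector fields $E^A=-H_{\Phi^A}$ form the frame dual to $e_A$. Hence
the $d\Phi^A$ are independent, and the $\Phi^A$ are coordinates once $U$ is
shrunk. Putting $u=\Phi^B$ in (\ref{du}) gives $e_A=P_{AB}\,d\Phi^B$, as
required.

\medskip
Finally, for a constant vector $v\in\R^n$ let
\[
\xi_v=(v^A-\Phi^A)\,e_A,\qquad F_v=d\xi_v-\half(\xi_v,\xi_v).
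\]
As the $e_A$ are parallel, $\xi_v$ also solves (\ref{xi}). Applying $d$ to
that equation and using the Leibniz rule and the Jacobi identity, we get
\begin{equation}\label{central}
0=(d\xi_v,u)-(\xi_v,(\xi_v,u))=(F_v,u).
\end{equation}
So $F_v$ is parallel, that is,
\begin{equation}\label{Q}
F_v=\half Q^{AB}(v)\,e_Ae_B
\end{equation}
with $Q^{AB}=-Q^{BA}$ depending on $v$ alone. By the definition of $F_v$,
the $Q^{AB}$ are polynomials of degree at most two. Now take any $q\in U$
and choose $v=\Phi(q)$. The components of $\xi_v$ vanish at $q$, so at this
point
\[
d\xi_v=-d\Phi^Ae_A=P^{AB}e_Ae_B,\qquad
(\xi_v,\xi_v)=(\Phi^A,\Phi^B)\,e_Ae_B=P^{AB}e_Ae_B .
\]
Therefore $P^{AB}(q)=Q^{AB}(\Phi(q))$, which is (\ref{PAB}). The part of
(\ref{Q}) quadratic in $v$ is (\ref{ee}). This completes the proof.

\section{Properties of the Canonical Form}

{\em The canonical coordinates on a connected patch are unique up to affine
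transformations.} Indeed, let $\Phi'^A$ be coordinates for which the forms
$e'_A=P'_{AB}\,d\Phi'^B$ are parallel. Then $e_B=N^A_Be'_A$ with $N$
constant and invertible. By the chain rule (\ref{du}) holds in any
coordinates, so $\xi'=-\Phi'^Ae'_A$ solves (\ref{xi}). Thus $\xi-\xi'$ is
parallel and equals $V^Ae'_A$ with $V$ constant, which means
\begin{equation}\label{aff}
\Phi'^A=N^A_B\Phi^B+V^A .
\end{equation}
Every such transformation comes from another choice of $e_A$ and $\xi$ in
Sec.3. Since $P$ is a tensor, $\Rt$ changes by conjugation with
$N\otimes N$.

\medskip
{\em The coefficients in (\ref{PAB}) are a torsion and a curvature.} From
$[H_u,H_w]=H_{(u,w)}$ we have
\begin{equation}\label{de}
[E^C,E^D]=-\del_AP^{CD}E^A,\qquad\mbox{or dually}\qquad
de_A=\half\del_AP^{CD}e_Ce_D .
\end{equation}
The $E^A$ are parallel, so the torsion of $\nabla$ is
\[
T(E^C,E^D)=-[E^C,E^D]=(\Rt^{CD}_{AB}\Phi^B+f^{CD}_A)\,E^A .
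\]
The transposed connection $\tilde\nabla_XY=\nabla_YX+[X,Y]$ satisfies
$\tilde\nabla_{E^C}Y=[E^C,Y]$. Its curvature is therefore
\[
\Rt(E^C,E^D)\,\del_B=-\nabla_B[E^C,E^D]=\Rt^{CD}_{AB}\,E^A .
\]
If $T=0$, then $P^{AB}$ is constant and $\Gamma^A_{BC}=0$, and the $\Phi^A$
are Darboux coordinates up to (\ref{aff}).

\medskip
{\em The form $\xi$ generates $d$ on all of $\Omega$ if and only if
$f^{AB}_C=0$.} The derivation $d-(\xi,\cdot)$ vanishes on functions, and the
part of (\ref{Q}) linear in $v$ is
\begin{equation}\label{f}
de_C-(\xi,e_C)=\half f^{AB}_Ce_Ae_B .
\end{equation}
If the torsion has a zero, one obtains $f^{AB}_C=0$ by placing the origin
there.

\medskip
We now determine which coefficients occur. The Jacobi identity for functions
is $\sum_{(A,B,C)}P^{CF}\del_FP^{AB}=0$, where the sum is cyclic. Its parts
of degree $3,2,1,0$ in $\Phi$ are
\begin{gather}
\sum_{(A,B,C)}\sum_{(D,E,G)}\Rt^{AB}_{FG}\Rt^{CF}_{DE}=0,\label{J3}\\
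\sum_{(A,B,C)}\big(\Rt^{AB}_{FD}f^{CF}_E+\Rt^{AB}_{FE}f^{CF}_D
 +f^{AB}_F\Rt^{CF}_{DE}\big)=0,\label{J2}\\
\sum_{(A,B,C)}\big(\Rt^{AB}_{FD}g^{CF}+f^{AB}_Ff^{CF}_D\big)=0,\qquad
\sum_{(A,B,C)}f^{AB}_Fg^{CF}=0.\label{J1}
\end{gather}
Regard $\Rt$ as an operator on $\R^n\otimes\R^n$. Since
$\Rt_{21}=-\Rt_{12}$, its Yang-Baxter expression is
\begin{equation}\label{Y}
\mathcal{Y}=[\Rt_{12},\Rt_{13}]+[\Rt_{12},\Rt_{23}]+[\Rt_{13},\Rt_{23}]
=\sum_{(1,2,3)}\Rt_{12}(\Rt_{13}+\Rt_{23}),
\end{equation}
and $\mathcal{Y}(v\otimes v\otimes v)$ has components
$-2\sum_{(A,B,C)}\Rt^{AB}_{FG}\Rt^{CF}_{DE}v^Dv^Ev^G$. So (\ref{J3}) is the
classical Yang-Baxter equation on symmetric tensors.

\medskip
There are no further conditions: {\em any constants obeying
(\ref{J3})--(\ref{J1}) define a Poisson differential algebra on the open
subset of $\R^n$ where (\ref{PAB}) is invertible.} There $P$ is a Poisson
tensor, so the forms $e_A=P_{AB}\,d\Phi^B$ satisfy (\ref{du}) and
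(\ref{de}). As $\Omega$ is the exterior algebra on the $e_A$ over the
functions, (\ref{PAB}), (\ref{ee}) and $(u,e_A)=0$ extend uniquely to a
bracket with properties 1, 3 and 5. Write $\ad_\rho=(\rho,\cdot)$. In terms
of graded commutators, the defects in properties 4 and 2 are
\[
\big([d,\ad_\rho]-\ad_{d\rho}\big)\sigma,\qquad
\big([\ad_\rho,\ad_\sigma]-\ad_{(\rho,\sigma)}\big)\tau .
\]
Each is graded antisymmetric and is a derivation in its last argument, hence
in every argument. So it suffices to test them on generators. We have
\begin{align*}
(du,w)+(u,dw)&=\big[((u,\Phi^A),w)+(u,(w,\Phi^A))\big]e_A=d(u,w),\\
(du,e_A)+(u,de_A)&=(u,\Phi^B)\big[(e_B,e_A)+\half\Rt^{CD}_{AB}e_Ce_D\big]=0.
\end{align*}
Hence $[d,\ad_u]=\ad_{du}$, and then $[d,\ad_{du}]=0$ because $d^2=0$. This
proves property 4. Property 2 holds for three functions by assumption, and
for the triples $u,w,e_A$ and $u,e_A,e_B$ all its terms vanish. Thus $\ad_u$
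is a derivation of the bracket. So is $d$, and therefore so is their
commutator $\ad_{du}$. This proves property 2.

\section{Complex Poisson Differential Algebras}

On a complex manifold one considers a complex bilinear bracket on
complex-valued forms which satisfies Definition 1, adds bidegrees and is
Hermitian \cite{CH}. Of Hermiticity we need only
$\overline{(u,\sigma)}=-(\bar u,\bar\sigma)$ for $|\sigma|\le1$. Together
with $(du,dw)=d(u,dw)$ it shows that $i(\cdot,\cdot)$ is a real bracket. The
first step of Sec.3, applied to this real bracket, gives a parallel coframe
and a solution of (\ref{xi}) with $\bar\xi=-\xi$.

The conjugate and the $(1,0)$ part of a parallel one-form are parallel. We
may therefore choose the coframe to consist of $(1,0)$-forms $e_a$ and the
forms $e_{\bar a}=-\overline{e_a}$. Writing
$\xi=-\phi^ae_a-\phi^{\bar a}e_{\bar a}$, we get
$\phi^{\bar a}=\overline{\phi^a}$. The other two steps apply unchanged, with
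$v$ complex.

Counting bidegrees in (\ref{ee}) shows that $\Rt^{AB}_{CD}$ vanishes unless
it has equally many barred indices above and below. For $C=\bar c$ the left
side of (\ref{f}) has no $(2,0)$ part, so $f^{ab}_{\bar c}=0$. This gives
the complex canonical form of \cite{CH},
\begin{align*}
P^{ab}&=\half\Rt^{ab}_{cd}\phi^c\phi^d+f^{ab}_c\phi^c+g^{ab},\\
P^{a\bar b}&=\Rt^{a\bar b}_{c\bar d}\phi^c\phi^{\bar d}
 +f^{a\bar b}_c\phi^c+f^{a\bar b}_{\bar c}\phi^{\bar c}+g^{a\bar b}.
\end{align*}
Since $\overline{P^{AB}}=-P^{\bar A\bar B}$, conjugating a coefficient
reverses its sign and exchanges barred and unbarred indices.

\section{A Four Dimensional Example}

In \cite{CH} the conditions (\ref{J3}) and (\ref{J2}) are printed without
symmetrization, as
\begin{equation}\label{unsym}
\mathcal{Y}=0,\qquad
\sum_{(A,B,C)}\big(2\Rt^{AB}_{FD}f^{CF}_E+f^{AB}_F\Rt^{CF}_{DE}\big)=0 .
\end{equation}
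They are obtained there as coefficients of products of commuting
coordinates, and that argument yields only their symmetric parts. It is
known that a quadratic Poisson tensor need not come from a classical
$r$-matrix \cite{MMR}. We check that both equations (\ref{unsym}) can fail
for a Poisson differential algebra.

Take $n=4$ and
\[
P^{AB}=(1+\Phi^A)(1+\Phi^B)\qquad\mbox{for }A<B .
\]
This is a Poisson tensor, because the functions $\log(1+\Phi^A)$ have
constant brackets. Its Pfaffian at the origin is $1$, so by Sec.4 it defines
a Poisson differential algebra nearby. On basis tensors we have
$\Rt\ket{AA}=0$ and $\Rt\ket{AB}=\Rt\ket{BA}=\ket{AB}-\ket{BA}$ for $A<B$.
The three terms of the cyclic sum (\ref{Y}) give
\begin{align*}
\mathcal{Y}\ket{112}
&=2\big(\ket{211}-\ket{121}\big)+\big(\ket{121}-\ket{112}\big)
 +\big(\ket{112}-\ket{211}\big)\\
&=\ket{211}-\ket{121}\ne0 .
\end{align*}
By (\ref{aff}), $\mathcal{Y}\neq0$ in every canonical coordinate system. For
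$(A,B,C)=(1,2,3)$, the second expression in (\ref{unsym}) equals $-2$ when
$(D,E)=(1,2)$ and $+2$ when $(D,E)=(2,1)$. Only its symmetric part vanishes.

\section{Conclusion}

The solutions of $(\xi,u)=du$ on a small symplectic patch form an affine
space of dimension $n$. The canonical chart sends a point to the solution
which vanishes at it, and in this chart the Poisson tensor is the quadratic
map $\xi\mapsto d\xi-\half(\xi,\xi)$. This accounts both for the degree in
the theorem of Chu and Ho and for the affine freedom in the coordinates.
Locally, a Poisson differential algebra with invertible $P$ is the same
thing as an invertible Poisson tensor of degree at most two on an open
subset of an affine space.

\end{document}
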